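# A direct proof that the Baum–Connes and Davis–Lück assembly maps agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mitchener's characterisation of the Baum–Connes assembly map with coefficients. It works at the level of spectra, for all proper $G$-CW-complexes, and for real or complex $\sigma$-unital coefficients. The assembly map is induced by a functor between Calkin categories. On orbits this functor lifts to a map of short exact sequences, and the theorem follows from naturality of the boundary map.

## 1. Introduction

Let $G$ be a countable discrete group and $A$ a $\sigma$-unital $G$-$C^*$-algebra over $\mathbb F=\mathbb R$ or $\mathbb C$. This is the setting of [M2], where countability is implicit because $C_0(G)$ must be $\sigma$-unital. Put $B=A\rtimes_rG$, and let $A[G]\subset B$ be the algebra of finite sums $\sum a_gu_g$.

For a left $G$-set $X$, the $C^*$-category $A\rtimes_r\overline X$ has object set $X$ and morphism spaces
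$$\operatorname{Hom}(x,y)=\overline{\operatorname{span}}\{au_g: a\in A,\ gx=y\}\subset B .$$
These inclusions define a functor $i\colon A\rtimes_r\overline X\to B$. We write $\mathbf K$ for the $K$-theory spectrum and $\mathcal O$ for the category of orbits $G/H$ with $H$ finite.

A functor from proper $G$-CW-complexes to spectra is *excisive* if it is $G$-homotopy invariant, preserves homotopy pushouts, and takes disjoint unions to wedges. Natural maps of spectra are understood after inverting objectwise stable equivalences. Let $h(X)$ be the analytic $K$-homology spectrum, so that
$$\pi_nh(X)=\operatorname*{colim}_{Z\subset X\ G\text{-compact}}KK_n^G(C_0(Z),A),$$
and let $\beta\colon h(X)\to\mathbf K(B)$ be the Baum–Connes assembly map. Both are constructed in §3.

**Theorem.** *Let $F$ be excisive and let $\gamma\colon F(X)\to\mathbf K(B)$ be natural in $X$. Suppose that $\gamma|_{\mathcal O}\simeq i_*\alpha$ for an equivalence $\alpha\colon F(S)\to\mathbf K(A\rtimes_r\overline S)$ natural in $S\in\mathcal O$. Then there is a natural equivalence $\theta\colon F\to h$ with $\beta\theta\simeq\gamma$.*

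Taking $\gamma=i_*\alpha$ gives the main theorem of [M2].

**Corollary A.** *Let $F$ be excisive. Let $\alpha\colon F(X)\to\mathbf K(A\rtimes_r\overline X)$ be natural in the proper $G$-CW-complex $X$ and an equivalence on $\mathcal O$. Then $i_*\alpha$ is the Baum–Connes assembly map, up to natural stable equivalence.*

The Davis–Lück theory $\mathbf H^G(-;\mathbf K_A)$ is excisive, and its restriction to orbits is $S\mapsto\mathbf K(A\rtimes_r\overline S)$ [DL]. The projection $S\to\mathrm{pt}$ induces $i_*$. So the Theorem also gives:

**Corollary B.** *The Davis–Lück map $\mathbf H^G(X;\mathbf K_A)\to\mathbf H^G(\mathrm{pt};\mathbf K_A)=\mathbf K(B)$ is equivalent to $\beta$, naturally in the proper $G$-CW-complex $X$.*

**Remark.** It matters that the Theorem requires $\alpha$ only on orbits. Since $\overline X$ ignores the topology of $X$, the two ends of $X=G/H\times[0,1]$ induce the inclusions of different summands of
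$$K_*(A\rtimes_r\overline X)=\bigoplus_{t\in[0,1]}K_*(A\rtimes H).$$
The hypothesis of Corollary A, read literally, makes these inclusions equal. It therefore forces $K_*(A\rtimes H)=0$ for all finite $H$. We do not use this degeneracy. The hypothesis of the Theorem can be met for every $A$, as Corollary B shows.

### Previous proofs

Davis and Lück [DL] stated the identification of the two assembly maps for $A=\mathbb C$. Four proofs are known to me.

- Hambleton and Pedersen [HP] treat $A=\mathbb C$ using controlled topology.
- Mitchener [M2] treats general coefficients. He develops groupoid-equivariant $KK$-spectra and a descent map to the $KK$-theory of $C^*$-categories, and uses a spectrum-level product. Kranz [Kr] points out problems with the class $[\mathcal E_K]$ used there.
- Kranz [Kr] gives the simplest complete proof I know. It treats $X=\underline EG$ and separable complex $A$, on homotopy groups. It rests on Meyer and Nest's Dirac morphism and their identification of the assembly map [MN], followed by a localising-subcategory argument and an induction isomorphism.
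- Bunke, Engel and Land [BEL] identify the maps on homotopy groups, allowing $C^*$-categories as coefficients. They use equivariant coarse homology and a stable $\infty$-category of equivariant $KK$-theory.

### What is new

The contribution is the proof. The comparison is reduced to the strictly commutative diagram (4), whose maps are all explicit. It needs no $KK$-theory of groupoids or categories, no spectrum-level product, no Dirac morphism and no coarse geometry.

The comparison occupies §§3–4. Sections 5–6 prove the known facts that $h$ computes Kasparov's groups and is excisive, so no result of [M2] is assumed.

Several ingredients are borrowed. Mitchener and Bunke–Engel–Land obtain functoriality by using categories of all modules. The description of descent in §3 follows [BCH] and Roe [R1]; see [AF, §A.3] for coefficients. Lemma 3 is a functorial form of the Green–Julg theorem. Section 5 is Paschke duality in the style of [R2, M2], and §6 uses ideals as in [HRY].

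## 2. Standard facts

We use the following general results. None of them concerns assembly maps or crossed products.

**$K$-theory of $C^*$-categories** ([M1, Jo]; see also [BE]).

**(K1)** $K_*(\mathcal C)$ is the colimit, over finite sets $P$ of objects, of the $K$-groups of the $C^*$-algebras $\bigoplus_{x,y\in P}\mathcal C(x,y)$.

**(K2)** A closed ideal $\mathcal J\subset\mathcal C$ gives a natural fibre sequence $\mathbf K\mathcal J\to\mathbf K\mathcal C\to\mathbf K(\mathcal C/\mathcal J)$. We write $\partial\colon\Omega\mathbf K(\mathcal C/\mathcal J)\to\mathbf K\mathcal J$ for its boundary map.

**(K3)** If a full subcategory generates $\mathcal C$ as a closed ideal, its inclusion is a $\mathbf K$-equivalence. By (K1), this is invariance of $K$-theory under passage to a full corner.

For $n\in\mathbb Z$, choose $p\ge1$ and $q\ge0$ with $n=q-p$. Let $\mathrm{Cl}$ be the Clifford algebra with odd unitary generators $e_1,\dots,e_{p+q}$, the first $p$ of square $1$ and the others of square $-1$.

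**(D) Van Daele's picture** ([vD]; [BKR, §2.1]). Let $D$ be a unital $C^*$-algebra. Homotopy classes of odd self-adjoint unitaries in the algebras $M_k(D)\otimes\mathrm{Cl}$ form a semigroup under direct sum. In its Grothendieck group, the differences $[x]-[y]$ with $x,y$ of equal size form a group naturally isomorphic to $K_{n+1}(D)$.

**(KK) Kasparov's groups** [Ka]. For a separable $G$-$C^*$-algebra $C$, the group $KK^G_n(C,A)=KK^G(C,A\otimes\mathrm{Cl})$ is homotopy invariant. Two cycles have the same class if and only if, after adding degenerate cycles, they are operator homotopic up to isomorphism. See [Sk], and [BS, 5.11(2)] or [Ec, Proposition 3.8] for the equivariant statement. The argument is the same over both fields.

**(H) Excisive functors are determined on orbits** (compare [DL, Theorem 6.3]). If $F$ is excisive and $F'$ is $G$-homotopy invariant, restriction is a bijection
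$$[F,F']\longrightarrow[F|_{\mathcal O},F'|_{\mathcal O}]$$
on homotopy classes of natural maps. If $F'$ is also excisive, a map that is an equivalence on $\mathcal O$ is an equivalence.

Indeed, proper $G$-CW-complexes model presheaves of spaces on $\mathcal O$ [El]. An excisive functor preserves homotopy colimits, so it is the left Kan extension of its restriction to $\mathcal O$ [Lu, §5.1.5].

## 3. The assembly map is induced by a functor

In this section $X$ may be any invariant subspace of a proper $G$-CW-complex. The letters $Y,Z$ denote $G$-compact subspaces. These are locally compact and second countable, and $G$-maps between them are proper. All modules lie in a fixed universe, and $\sim$ means equality modulo compact operators.

### The spectrum $h$

A *$Z$-module* is a countably generated $G$-Hilbert $A$-module with a nondegenerate equivariant representation of $C_0(Z)$. Let $\mathcal D(Z)$ be the $C^*$-category of $Z$-modules and adjointable operators $T$ such that
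$$fT\sim Tf,\qquad f\,g(T)\sim fT\qquad(f\in C_0(Z),\ g\in G).$$
Call $T$ *locally compact* if $fT\sim0$ for all $f$. The locally compact morphisms form an ideal, and we denote the quotient by $\mathcal Q(Z)$.

A $G$-map $Z\to Z'$ induces a functor $\mathcal Q(Z)\to\mathcal Q(Z')$: keep the modules and operators, and pull back functions. For an inclusion this functor is a full embedding. Put
$$\mathcal Q(X)=\bigcup_{Z\subset X}\mathcal Q(Z),\qquad h(X)=\Omega\mathbf K\mathcal Q(X).$$
Mitchener's definition also allows graded modules and degenerate representations. It gives the same spectrum, by (K3) and Lemma 5 below.

### The index functor

Let $\mathcal L_B$ be the category of countably generated Hilbert $B$-modules and adjointable operators. Let $\mathcal K_B$ be its ideal of compact operators, and put $\mathcal Q_B=\mathcal L_B/\mathcal K_B$. Rank-one operators factor through the module $B$, so (K3) identifies $\mathbf K(\mathcal K_B)$ with $\mathbf K(B)$.

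For a $Z$-module $E$, equip $E^0=C_c(Z)E$ with the operations
$$\xi\cdot(au_g)=g^{-1}(\xi a),\qquad\langle\xi,\eta\rangle_B=\sum_g\langle\xi,g\eta\rangle u_g.\tag{1}$$
The sum is finite by properness.

Kasparov's descent of $E$ is $E\otimes_AB$. On it, $C_0(Z)\rtimes G$ acts through the operators $f\otimes1$ and the unitaries $W_g(\xi\otimes b)=g\xi\otimes u_gb$. Choose a *cutoff*, that is, a function $0\le c\in C_c(Z)$ with $\sum_gg(c)^2=1$. The map
$$V_c\colon E^0\to E\otimes_AB,\qquad V_c\xi=\sum_gc\,(g\xi)\otimes u_g,$$
is $A[G]$-linear, and
$$\langle V_c\xi,V_c\eta\rangle=\sum_{g,k}\langle\xi,g^{-1}(c)^2\,k\eta\rangle u_k=\langle\xi,\eta\rangle_B .$$
So $E^0$ completes to a Hilbert $B$-module $\widehat E$, which does not depend on $c$, and $V_c$ extends to an isometry.

For cutoffs $c,d$, the finite sum $p_{d,c}=\sum_gd\,W_g\,c$ satisfies
$$p_{d,c}(\xi\otimes u_k)=V_d\big(k^{-1}(c\xi)\big),\qquad\text{and hence}\qquad p_{d,c}V_c=V_d.$$
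Thus the self-adjoint operator $p_c=p_{c,c}$ is the projection onto the range of $V_c$. It is the usual cutoff projection of $C_0(Z)\rtimes G$. It follows that $\widehat E$ is countably generated, that $V_c^*(\xi\otimes u_k)=k^{-1}(c\xi)$, and that $p_{d,c}=V_dV_c^*$.

For a morphism $T$ of $\mathcal D(Z)$, put $I(T)=V_c^*(T\otimes1)V_c$. Explicitly,
$$I(T)\xi=\sum_gg(cTc)\,\xi\qquad(\xi\in E^0).\tag{2}$$

**Lemma 1.** *The assignments $E\mapsto\widehat E$ and $T\mapsto I(T)$ define a $C^*$-functor $I\colon\mathcal Q(X)\to\mathcal Q_B$. It is independent of cutoffs and strictly natural in $X$.*

*Proof.* If $T$ is compact, so is $T\otimes1$, because $A\subset B$. Hence, for $T$ in $\mathcal D(Z)$, the operator $T\otimes1$ commutes modulo compacts with every $fW_g$, and so with every $p_{d,c}$. Therefore
$$I(T')I(T)=V_c^*(T'\otimes1)p_c(T\otimes1)V_c\sim I(T'T),$$
$$V_d^*(T\otimes1)V_d=V_d^*(T\otimes1)p_{d,c}V_c\sim V_c^*(T\otimes1)V_c .$$
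If $T$ is locally compact, then $(T\otimes1)p_c$ is compact, and so is $I(T)$. This gives a well-defined $C^*$-functor, independent of $c$.

A $G$-map $Z\to Z'$ changes neither $E^0$ nor the formulas (1), and it pulls cutoffs back to cutoffs. This gives naturality. ∎

The assembly map is the natural map
$$\beta\colon h(X)=\Omega\mathbf K\mathcal Q(X)\xrightarrow{\ I\ }\Omega\mathbf K\mathcal Q_B\xrightarrow{\ \partial\ }\mathbf K\mathcal K_B\simeq\mathbf K(B).\tag{3}$$
In words, it is descent followed by compression by the cutoff projection. Proposition 6 confirms that it induces the classical map of [BCH]. (The class $[\mathcal E_K]$ in the definition of $\beta$ in [M2] must be read as $[p_c]$ to obtain that map.)

## 4. The comparison on orbits

Let $S\in\mathcal O$, and write $\chi_s$ for the characteristic function of $s\in S$. Every $S$-module decomposes as $E=\bigoplus_s\chi_sE$.

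Let $\mathcal L(S)\subset\mathcal D(S)$ consist of the operators that commute exactly with $G$ and $C_0(S)$. Let $\mathcal K(S)$ be its ideal of locally compact operators. Both are functorial in $S$. For $T$ in $\mathcal L(S)$, formula (2) reads $I(T)\xi=T\xi$. So $I$ lifts to a functor $\mathcal L(S)\to\mathcal L_B$, strictly natural in $S$, which maps $\mathcal K(S)$ into $\mathcal K_B$.

Fix $s\in S$, with stabiliser $H$. For an adjointable operator $T\colon\chi_sE\to\chi_sE'$, put
$$\operatorname{Av}(T)=|H|^{-1}\sum_{g\in G}g(T).$$
This operator is block diagonal, and each block is an average of $|H|$ translates of $T$. So it lies in $\mathcal L(S)$ and has norm at most $\|T\|$. It lies in $\mathcal K(S)$ if $T$ is compact.

**Lemma 2.** *We have $\mathcal L(S)/\mathcal K(S)=\mathcal Q(S)$, and $\partial\colon h(S)\to\mathbf K\mathcal K(S)$ is an equivalence.*

*Proof.* For $T$ in $\mathcal D(S)$ and $t\in S$,
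$$\chi_t\operatorname{Av}(\chi_sT\chi_s)=|H|^{-1}\sum_{gs=t}\chi_t\,g(T)\,\chi_t\sim\chi_tT.$$
So $\mathcal L(S)\to\mathcal Q(S)$ is surjective. Its kernel is $\mathcal K(S)$ by definition.

The countable direct sum $E\mapsto E^\infty$, $T\mapsto T^\infty$ is an endofunctor of $\mathcal L(S)$ satisfying $\mathrm{id}\oplus(-)^\infty\cong(-)^\infty$. Hence $K_*\mathcal L(S)=0$, and (K2) finishes the proof. ∎

Next we identify the $K$-theory of $\mathcal K(S)$. Let $R=\bigoplus_ku_k^*A$ be the Hilbert $A$-module completion of $A[G]$, where $\langle x,y\rangle$ is the coefficient of $u_1$ in $x^*y$. Let $G$ act by $gx=xu_g^*$. For $t\in S$, make $R$ into an $S$-module $R_t$ by letting $f\in C_0(S)$ act on $u_k^*A$ as the scalar $f(kt)$.

Since stabilisers are finite, $R_t^0=A[G]$. The formulas (1) become $x\cdot b=xb$ and $\langle x,y\rangle_B=x^*y$. Thus $\widehat{R_t}=B$.

**Lemma 3.** *Sending $t$ to $R_t$, and a morphism $b$ to left multiplication by $b$, defines a functor $j\colon A\rtimes_r\overline S\to\mathcal K(S)$. It is strictly natural in $S$, satisfies $Ij=i$, and is a $\mathbf K$-equivalence.*

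*Proof.* For an $S$-module $E$ and $\xi\in\chi_sE$, define
$$\tau_\xi\colon R_s\to E,\qquad\tau_\xi(u_k^*a)=(k\xi)a .$$
This map is equivariant and block diagonal. Each block is a map $A^{|H|}\to\chi_tE$ given by $|H|$ vectors of norm $\|\xi\|$. So $\tau_\xi$ is a morphism of $\mathcal K(S)$. Moreover,
$$\tau_\xi\tau_\eta^*=\sum_k|k\xi\rangle\langle k\eta|=|H|\operatorname{Av}\big(|\xi\rangle\langle\eta|\big).$$
Every $T$ in $\mathcal K(S)$ equals $\operatorname{Av}(\chi_sT\chi_s)$, and $\chi_sT\chi_s$ is compact. Hence

$(*)$ the operators $\tau_\xi\tau_\eta^*$ span a dense subspace of each morphism space of $\mathcal K(S)$.

Now take $E=R_t$. Then
$$\chi_sR_t=\bigoplus_{gs=t}Au_g=\operatorname{Hom}(s,t),$$
and $\tau_b$ is left multiplication by $b$. Since $s$ was arbitrary, $j$ is a well-defined $C^*$-functor. It is natural because a $G$-map $\varphi\colon S\to S'$ sends $R_t$ to $R_{\varphi(t)}$.

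The operator $I(j(b))$ is left multiplication by $b$ on $\widehat{R_s}=B$. So $Ij=i$, and in particular $j$ is faithful. It is full by $(*)$, since $\tau_b\tau_{b'}^*=j(b\,b'^*)$ and a $C^*$-functor has closed range on each morphism space. By $(*)$ again, its image generates $\mathcal K(S)$ as an ideal. Apply (K3). ∎

**Proposition 4.** *There is an equivalence $\lambda\colon h(S)\to\mathbf K(A\rtimes_r\overline S)$, natural in $S\in\mathcal O$, with $i_*\lambda\simeq\beta|_{\mathcal O}$.*

*Proof.* We have constructed a strictly commutative diagram, strictly natural in $S$:
$$\begin{array}{ccccccc}
A\rtimes_r\overline S&\xrightarrow{\ j\ }&\mathcal K(S)&\hookrightarrow&\mathcal L(S)&\twoheadrightarrow&\mathcal Q(S)\\
\big\downarrow{\scriptstyle i}&&\big\downarrow{\scriptstyle I}&&\big\downarrow{\scriptstyle I}&&\big\downarrow{\scriptstyle I}\\
B&\hookrightarrow&\mathcal K_B&\hookrightarrow&\mathcal L_B&\twoheadrightarrow&\mathcal Q_B
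\end{array}\tag{4}$$
In each row, the last three terms form a short exact sequence. Put $\lambda=j_*^{-1}\partial$, which is an equivalence by Lemmas 2 and 3. Naturality of $\partial$ gives
$$i_*\lambda\simeq I_*\partial\simeq\partial I_*=\beta.\qquad∎$$

## 5. Agreement with Kasparov's definitions

Kasparov cycles may carry degenerate representations. Let $\mathcal Q^+(Z)$ be defined like $\mathcal Q(Z)$, but allowing these.

**Lemma 5.** *Each object $E$ of $\mathcal Q^+(Z)$ is unitarily isomorphic to the $Z$-module $E'=\overline{C_0(Z)E}$. Hence $\mathbf K\mathcal Q(Z)\simeq\mathbf K\mathcal Q^+(Z)$.*

*Proof.* Enumerate $G$ as $g_1,g_2,\dots$, and put $c_m=g_m(c)$ for a cutoff $c$. Let $\xi_1,\xi_2,\dots$ generate $E$. Using an approximate unit, choose compact operators $0\le k_m\le1$ on $E$ with $\|(1-k_m)c_m\xi_l\|\le2^{-m}$ for $l\le m$. The partial sums of
$$v=\sum_mc_m(1-k_m)c_m$$
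are positive contractions and converge on the generators. So the series converges pointwise to an operator $v\colon E\to E'$, with adjoint $v|_{E'}$.

Each $c_mk_mc_m$ is compact as an operator from either of $E,E'$ to either of them, because $c_m|\xi\rangle\langle\eta|c_m=|c_m\xi\rangle\langle c_m\eta|$. For $f\in C_c(Z)$, only finitely many $fc_m$ are nonzero. So $fv\sim f\sim vf$ for all four choices of source and target. The same holds for each $g(v)$. Thus $v$ is a morphism of $\mathcal Q^+(Z)$, and $fv^*v\sim f$ and $fvv^*\sim f$. The last assertion follows from (K3). ∎

**Proposition 6.** *There is a natural isomorphism $\Phi\colon\pi_nh(Z)\to KK_n^G(C_0(Z),A)$, under which $\beta$ induces the assembly map of [BCH].*

*Proof.* By Lemma 5, $\pi_nh(Z)=K_{n+1}\mathcal Q^+(Z)$. Call a graded module *free* if it is $E\otimes\mathrm{Cl}$ for an object $E$ of $\mathcal Q^+(Z)$. By definition, a Kasparov cycle on this module is an odd lift of an odd self-adjoint unitary
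$$x\in\mathcal Q^+(Z)(E,E)\otimes\mathrm{Cl}.$$
Any two lifts are linearly homotopic, and paths lift to paths. So by (D) and (K1),
$$\Phi([x]-[y])=[x]_{KK}-[y]_{KK}$$
defines a natural homomorphism.

*Surjectivity.* Let $M$ be the module of any cycle, and let $M_0$ be its even part. Make $M_0$ a Hilbert $A$-module by taking the coefficient of $1\in\mathrm{Cl}$ in the inner product. Multiplication $m\colon M_0\otimes\mathrm{Cl}\to M$ commutes with $G$ and $C_0(Z)$. Its adjoint is
$$m^*\xi=\sum_e(\xi e^*)_0\otimes e,$$
where $e$ runs over the $2^{p+q}$ basis monomials of $\mathrm{Cl}$. Half of these have each parity, so $mm^*=2^{p+q-1}$.

Thus $M$ is a direct summand of $N=M_0\otimes\mathrm{Cl}$, and $M\oplus N^\infty\cong N^\infty$. The operator $1\otimes e_1$ is a degenerate cycle on any free module. So every cycle becomes isomorphic to a cycle $x$ on a free module after adding a degenerate cycle. Its class is then $\Phi([x]-[1\otimes e_1])$.

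*Injectivity.* Let $x,y$ be cycles on the same free module with $[x]_{KK}=[y]_{KK}$. By (KK), there are degenerate cycles $d_1,d_2$ such that $x\oplus d_1$ and $y\oplus d_2$ are operator homotopic up to isomorphism. Add a degenerate cycle to $(d_1\oplus d_2)^\infty$ to obtain a degenerate cycle $d$ on a free module. Then $d_1\oplus d\cong d\cong d_2\oplus d$.

So $x\oplus d$ is operator homotopic to $w(y\oplus d)w^*$, where $w$ is an even unitary on the underlying free module $N$ that commutes with $G$ and $C_0(Z)$. On $N\oplus N^\infty$, the usual rotations give norm-continuous paths of such unitaries:
$$w\oplus1\ \simeq\ w\oplus(w^*\oplus w)^\infty=(w\oplus w^*)^\infty\ \simeq\ 1 .$$
Let $z$ be the sum of $d$ and the cycle $1\otimes e_1$ on $N^\infty$. Then $x\oplus z$ and $y\oplus z$ are homotopic, so $[x]-[y]=0$.

*Assembly.* The map of [BCH] is descent followed by pullback along the homomorphism $\mathbb F\to C_0(Z)\rtimes G$, $1\mapsto p_c$. It sends the class of $(E\otimes\mathrm{Cl},x)$ to that of
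$$\big(p_c(E\otimes_AB)\otimes\mathrm{Cl},\ p_c(x\otimes1)p_c\big)\ \cong\ \big(\widehat E\otimes\mathrm{Cl},\ I(x)\big).$$
Let $\Phi_B$ be $\Phi$ for the trivial group, a point, and coefficients $B$. The standard identification $KK_n(\mathbb F,B)\cong K_n(B)$ is the index map $\partial\Phi_B^{-1}$ ([Bl, §17.5], [R2]). So the classical assembly map composed with $\Phi$ is $\partial I_*$, which is the map induced by (3). ∎

## 6. Excision

**Proposition 7.** *The functor $h$ is excisive.*

*Proof.* By (K1), $\pi_*h(X)=\operatorname{colim}_Z\pi_*h(Z)$. Homotopy invariance therefore follows from Proposition 6 and (KK). Also $h(\emptyset)\simeq0$.

It suffices to show that $h$ takes each invariant open cover $X=U\cup V$ to a homotopy pushout square. General homotopy pushouts then follow by covering a double mapping cylinder. Finite disjoint unions are a special case, and arbitrary ones follow from the colimit formula.

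Let $\mathcal J_U\subset\mathcal Q(X)$ be the closed ideal generated by the full subcategory $\mathcal Q(U)$. By (K3), $\mathbf K\mathcal Q(U)\simeq\mathbf K\mathcal J_U$. We make two observations about an invariant continuous function $\varphi\colon Z\to[0,1]$.

1. It commutes with every morphism of $\mathcal Q(Z)$, because $f[\varphi,T]=[f\varphi,T]-[f,T]\varphi\sim0$.
2. If $\operatorname{supp}\varphi\subset U$, then $\varphi^2\colon E\to E$ lies in $\mathcal J_U$. Indeed, it factors through the $(\operatorname{supp}\varphi)$-module $\overline{\varphi E}$.

A partition of unity on the compact space $Z/G$ gives $1=\varphi^2+\psi^2$, with supports in $U$ and $V$ respectively. So
$$\mathcal J_U+\mathcal J_V=\mathcal Q(X).$$

We claim that $\mathcal J_U\cap\mathcal J_V=\mathcal J_{U\cap V}$. The inclusion $\supset$ is clear. The intersection of two closed ideals is their closed product. So it suffices to show that $\mathcal J_{U\cap V}$ contains every morphism $T$ from a $Y$-module to a $Y'$-module, where $Y\subset U$ and $Y'\subset V$. On $Z=Y\cup Y'$, choose invariant functions $\varphi,\psi$ supported in $U,V$ and equal to $1$ on $Y,Y'$ respectively. By the two observations,
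$$T=\psi^2T\varphi^2=T(\varphi\psi)^2\in\mathcal J_{U\cap V}.$$

Hence $\mathcal J_U/\mathcal J_{U\cap V}\cong\mathcal Q(X)/\mathcal J_V$, and (K2) gives the required homotopy pushout. ∎

## 7. Proof of the Theorem

By Proposition 4, $\lambda^{-1}\alpha\colon F|_{\mathcal O}\to h|_{\mathcal O}$ is a natural equivalence. By Proposition 7 and (H), it extends to a natural equivalence $\theta\colon F\to h$. On $\mathcal O$ we have
$$\beta\theta\simeq i_*\lambda\lambda^{-1}\alpha\simeq i_*\alpha\simeq\gamma .$$
Apply (H) again, with $F'$ the constant functor $\mathbf K(B)$. It gives $\beta\theta\simeq\gamma$ on all proper $G$-CW-complexes. ∎
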